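\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Int}{\mathrm{Int}(\Sigma)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\bH}{\mathbf{H}}

\title{A Short Proof of the Central Limit Theorem for Stochastic Approximation Driven by Self-Repellent Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A token that walks on a network and updates a parameter at each node it visits performs stochastic approximation (SA) with Markovian noise. \citet{hu2024a} showed that if the token follows a self-repellent random walk (SRRW), then the parameter and the weighted empirical measure of the walk satisfy a joint central limit theorem (CLT). The limiting covariance depends on which of the two step sizes decays faster. We give a short proof of this theorem in all three step-size regimes. The main observation is that the effect of a fast empirical measure on a slow parameter has the same form as Markovian noise: a martingale difference, plus a telescoping term, plus a negligible remainder. A single lemma about single-timescale recursions then settles every regime. The proof uses no existing CLT for SA and no almost sure convergence rate. Apart from textbook facts, it needs only the martingale convergence theorem and the martingale CLT.
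\end{abstract}

\section{Introduction}

Stochastic gradient descent and many of its variants seek a root of
\[
h(\theta)\triangleq\sum_{i\in\cN}\mu_iH(\theta,i),\qquad \theta\in\R^D,
\]
while seeing only one summand at a time. Here $\mu$ is a probability distribution on a finite set $\cN$. In a token algorithm, $\cN$ is the node set of a graph, and the summand available at time $n$ is determined by the position $X_n$ of a random walker. The choice of walk affects the fluctuations of the iterates around the root, and a CLT measures this effect exactly.

\textbf{Self-Repellent Random Walk.} Let $P$ be a reversible transition matrix with stationary distribution $\mu$, and let $\alpha\ge0$. For a positive probability vector $x$, \citet{doshi2023} introduced the kernel
\begin{equation}\label{eq:kernel}
K_{ij}[x]\triangleq\frac{P_{ij}(x_j/\mu_j)^{-\alpha}}{\sum_{k}P_{ik}(x_k/\mu_k)^{-\alpha}}.
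\end{equation}
When $x$ records the past visits of the walker, this kernel steers it away from nodes that have had more than their share.

\textbf{The SA-SRRW Algorithm.} \citet{hu2024a} let this walk drive an SA recursion:
\begin{equation}\label{eq:alg}
\begin{aligned}
X_{n+1}&\sim K_{X_n,\cdot}[x_n],\\
x_{n+1}&=x_n+\gamma_{n+1}(\delta_{X_{n+1}}-x_n),\\
\theta_{n+1}&=\theta_n+\beta_{n+1}H(\theta_n,X_{n+1}),
\end{aligned}
\end{equation}
where $\delta_i$ is the $i$th unit vector. They distinguish three cases:
\[
\text{(i) }\beta_n=o(\gamma_n),\qquad\text{(ii) }\beta_n=\gamma_n,\qquad\text{(iii) }\gamma_n=o(\beta_n).
\]
Their main result (Theorem 3.3 there) is a joint CLT for $(\theta_n,x_n)$ in each case. It implies that the asymptotic covariance of $\theta_n$ is $O(1/\alpha^2)$ in case (i) and does not depend on $\alpha$ in case (iii).

\textbf{Existing Proofs and Related Work.} The original proof takes almost sure convergence from \citet{delyon1999} and \citet{yaji2020}, and case (ii) from \citet{fort2015}. It treats cases (i) and (iii) by separate adaptations of \citet{mokkadem2006}. These involve a second Poisson equation for the conditional covariances, the iterated-logarithm bounds of \citet{pelletier1998}, and, in case (iii), an induction on almost sure rates. \citet{hu2024b} develop this approach into a CLT for general two-timescale SA with controlled Markovian noise. More recently, \citet{han2024} obtained functional CLTs for two-timescale SA through tightness and martingale problems, and \citet{wang2026} used localization and a Poisson decomposition in a two-timescale CLT for robust reinforcement learning. These three works allow coupling in both directions. We treat only \eqref{eq:alg}, and we use the fact that $x_n$ does not depend on $\theta_n$.

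Several of our ingredients are known. The Poisson decomposition is standard \citep{benveniste1990}, as is absorbing its telescoping part into the iterate \citep{kushner2003}. Comparison with a linear recursion, and reduction to uniform convergence, are classical in SA; see \citet{fabian1968} and \citet{fort2015}. The linear combination that eliminates the fast iterate comes from \citet{konda2004} and \citet{mokkadem2006}, and our corrected iterate in case (i) is a close relative of the auxiliary sequence of \citet{han2024}. Our variance estimate is a mixingale law of large numbers in the spirit of \citet{andrews1988}. Relative entropy is a familiar Lyapunov function for nonlinear Markov chains \citep{budhiraja2015}.

\textbf{Our Contributions.}

\textbf{1.} We reduce all three cases to one comparison lemma (Lemma~\ref{lem:compare}). It tolerates any telescoping term that is small compared with the inverse square root of the step size. This covers the bounded Poisson corrector. In case (i) it also covers $(x_n-\mu)/\gamma_n$, which is what remains of the fast iterate.

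\textbf{2.} We estimate errors in $L^1$ and $L^2$ on a set where the iterates converge uniformly. The comparison is then a one-step inequality, so no almost sure rates or induction on rates are needed. The Poisson equation is solved only once.

\textbf{3.} We prove $x_n\to\mu$ directly, by showing that the mean field contracts relative entropy. This replaces the ODE analysis of \citet{doshi2023} and the general convergence theorems cited above.

\textbf{4.} The shorter proof also needs less. The function $h$ has to be differentiable only at the root, with no quadratic bound on the remainder, and the additional assumption that \citet{hu2024a} make in case (iii) is unnecessary.

\section{Preliminaries and Model Setup}

\subsection{Notation and Definitions}

Let $N=|\cN|$, and let $\Int$ be the set of positive probability vectors on $\cN$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\one$ for the all-ones vector, and $D_v$ for the diagonal matrix with diagonal $v$. A matrix is \emph{Hurwitz} if its spectrum lies in the open left half-plane. The $N\times D$ matrix $\bH(\theta)$ has rows $H(\theta,i)^T$, so $h(\theta)=\bH(\theta)^T\mu$.

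The chain $P$ is irreducible, aperiodic and reversible. Its eigenvalues are $\lambda_1,\dots,\lambda_{N-1}\in(-1,1)$ and $\lambda_N=1$. We choose eigenvectors $u_i$, orthonormal for the inner product given by $D_\mu^{-1}$, with $u_N=\mu$. Thus
\begin{equation}\label{eq:spec}
P^Tu_i=\lambda_iu_i,\qquad \one^Tu_i=0\ \ (i<N),\qquad \sum_{i=1}^Nu_iu_i^T=D_\mu .
\end{equation}
The kernel $K[x]$ is irreducible, and $K[\mu]=P$. Its stationary distribution is \citep{doshi2023}
\begin{equation}\label{eq:pi}
\pi_i[x]\propto\sum_j\mu_iP_{ij}(x_i/\mu_i)^{-\alpha}(x_j/\mu_j)^{-\alpha}.
\end{equation}
Indeed, $\pi_i[x]K_{ij}[x]$ is proportional to the $(i,j)$ summand, which is symmetric in $i$ and $j$.

Fix an initial state $(\theta_0,x_0,X_0)\in\R^D\times\Int\times\cN$, and put $z_n=(\theta_n,x_n)$ and $\cF_n=\sigma(X_0,\dots,X_n)$. Each $\cF_n$ is finite, so every $\cF_n$-measurable variable takes finitely many values and has all moments.

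\subsection{Assumptions and Discussion}

\begin{enumerate}[label=(A\arabic*)]
\item Each $H(\cdot,i)$ is locally Lipschitz.
\item $\beta_n=(n+1)^{-b}$ and $\gamma_n=(n+1)^{-a}$, with $a,b\in(1/2,1]$.
\item The point $\theta^*$ is a root of $h$ at which $h$ is differentiable, and $\nabla h(\theta^*)+\frac12\ind{b=1}I$ is Hurwitz.
\item Almost surely, $\{z_n\}$ stays in a compact subset of $\R^D\times\Int$, which may be random.
\end{enumerate}

Cases (i), (ii) and (iii) correspond to $a<b$, $a=b$ and $a>b$. Assumptions (A2) and (A4) are those of \citet{hu2024a}. Assumption (A3) is the local part of their third assumption. It is also the case $x=\mu$ of the stronger condition (A3$'$) that they impose in case (iii).

Their first assumption is displayed as continuity with linear growth. Their discussion explains it as a local Lipschitz condition, and their proof uses it in that sense. We follow this reading and drop the growth bound. Appendix~\ref{app:A1} shows that the theorem is false under continuity alone.

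\section{Asymptotic Analysis of SA-SRRW}

We state the first-order results and then the CLT. Assumptions (A1)--(A4) are in force throughout.

\textbf{Almost Sure Convergence.} The next two results are proved in Appendix~\ref{app:as}.

\begin{lemma}\label{lem:as}
Almost surely, $x_n\to\mu$.
\end{lemma}

\begin{proposition}\label{prop:as}
Suppose that every solution of $\dot\theta=h(\theta)$ converges to a root satisfying (A3). Then, almost surely, $\theta_n$ converges to such a root.
\end{proposition}

As in \citet{hu2024a}, the CLT is conditional on the event $\{\theta_n\to\theta^*\}$. Its proof does not use Proposition~\ref{prop:as}, which we include to show when the conditioning costs nothing.

\textbf{Central Limit Theorem.} Write $\bH=\bH(\theta^*)$, and define
\[
J=\begin{bmatrix}J_{11}&J_{12}\\0&J_{22}\end{bmatrix}
\triangleq\begin{bmatrix}\nabla h(\theta^*)&-\alpha\bH^T(P^T+I)\\0&2\alpha\mu\one^T-\alpha P^T-(\alpha+1)I\end{bmatrix},
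\qquad G(\theta)\triangleq\begin{bmatrix}\bH(\theta)^T\\ I\end{bmatrix},
\]
\[
U_{22}\triangleq\sum_{i<N}\frac{1+\lambda_i}{1-\lambda_i}u_iu_i^T,\qquad
U\triangleq G(\theta^*)U_{22}G(\theta^*)^T,\qquad
U_{11}\triangleq\bH^TU_{22}\bH .
\]
By \eqref{eq:spec} and $\bH^T\mu=0$,
\begin{equation}\label{eq:J}
J_{22}\mu=-\mu,\qquad J_{22}u_i=-\bigl(1+\alpha(1+\lambda_i)\bigr)u_i\ \ (i<N),\qquad J_{12}=\bH^T(J_{22}+I).
\end{equation}
In particular, $J_{22}+\frac12I$ and $J+\frac12\ind{b=1}I$ are Hurwitz.

\begin{theorem}[\citealp{hu2024a}, Theorem 3.3]\label{thm:main}
Let $\alpha\ge0$, and suppose $\Prb(\theta_n\to\theta^*)>0$. Let $k=1,2,3$ in cases (i), (ii), (iii), respectively.

(a) Conditionally on $\{\theta_n\to\theta^*\}$,
\[
\begin{bmatrix}\beta_n^{-1/2}(\theta_n-\theta^*)\\ \gamma_n^{-1/2}(x_n-\mu)\end{bmatrix}
\xrightarrow[n\to\infty]{dist.}N\bigl(0,V^{(k)}\bigr).
\]

(b) The matrix $V^{(2)}$ is the solution of $JV+VJ^T+\ind{b=1}V=-U$.

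(c) For $k\in\{1,3\}$, $V^{(k)}$ is block diagonal with blocks $V_\theta^{(k)}$ and $V_x$. Writing $\tilde J_{11}=J_{11}+\frac12\ind{b=1}I$,
\[
V_\theta^{(1)}=\int_0^\infty e^{t\tilde J_{11}}U_\theta\,e^{t\tilde J_{11}^T}dt,\qquad
V_\theta^{(3)}=\int_0^\infty e^{tJ_{11}}U_{11}\,e^{tJ_{11}^T}dt,
\]
\[
U_\theta=\sum_{i<N}\frac{1}{(\alpha(1+\lambda_i)+1)^2}\cdot\frac{1+\lambda_i}{1-\lambda_i}\bH^Tu_iu_i^T\bH,\qquad
V_x=\sum_{i<N}\frac{1}{2\alpha(1+\lambda_i)+2-\ind{a=1}}\cdot\frac{1+\lambda_i}{1-\lambda_i}u_iu_i^T.
\]
\end{theorem}

The last transpose in $V^{(3)}_\theta$ is missing from the original display, but it is present in the Lyapunov equation from which that display is derived.

The proof is in Appendix~\ref{app:clt}. We first write \eqref{eq:alg} as a linear recursion with drift $J$, driven by a martingale difference, a telescoping term and a remainder. For a single step size, we show that the last two terms do not affect the limit. This gives case (ii) at once, and in every case it shows that $x_n-\mu$ has size $\sqrt{\gamma_n}$. It remains to deal with the coupling term $J_{12}(x_n-\mu)$. In case (iii) it is small enough to join the remainder. In case (i) the recursion for $x_n$ converts it into a martingale difference and a telescoping term of size $\gamma_n^{-1/2}=o(\beta_n^{-1/2})$.

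\section{Conclusion}

The CLT for SA-SRRW does not need a separate two-timescale theory. Once the comparison lemma admits unbounded telescoping terms, a fast empirical measure can be removed in the same way as the Markovian noise. The three cases then differ only in the matrices supplied to that lemma.

\begin{thebibliography}{99}\small
\bibitem[Andrews(1988)]{andrews1988} D.~W.~K. Andrews. Laws of large numbers for dependent non-identically distributed random variables. \emph{Econometric Theory}, 4, 1988.
\bibitem[Benveniste et~al.(1990)]{benveniste1990} A.~Benveniste, M.~M\'etivier and P.~Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.
\bibitem[Budhiraja et~al.(2015)]{budhiraja2015} A.~Budhiraja, P.~Dupuis, M.~Fischer and K.~Ramanan. Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes. \emph{Electron. J. Probab.}, 20, 2015.
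\bibitem[Chung(1954)]{chung1954} K.~L. Chung. On a stochastic approximation method. \emph{Ann. Math. Statist.}, 25:463--483, 1954.
\bibitem[Delyon et~al.(1999)]{delyon1999} B.~Delyon, M.~Lavielle and E.~Moulines. Convergence of a stochastic approximation version of the EM algorithm. \emph{Ann. Statist.}, 27, 1999.
\bibitem[Doshi et~al.(2023)]{doshi2023} V.~Doshi, J.~Hu and D.~Y. Eun. Self-repellent random walks on general graphs: achieving minimal sampling variance via nonlinear Markov chains. \emph{ICML}, 2023. arXiv:2305.05097.
\bibitem[Fabian(1968)]{fabian1968} V.~Fabian. On asymptotic normality in stochastic approximation. \emph{Ann. Math. Statist.}, 39:1327--1332, 1968.
\bibitem[Fort(2015)]{fort2015} G.~Fort. Central limit theorems for stochastic approximation with controlled Markov chain dynamics. \emph{ESAIM Probab. Stat.}, 19, 2015. arXiv:1309.3116.
\bibitem[Hall and Heyde(1980)]{hall1980} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
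\bibitem[Han et~al.(2024)]{han2024} Y.~Han, X.~Li, J.~Liang and Z.~Zhang. Decoupled functional central limit theorems for two-time-scale stochastic approximation. arXiv:2412.17070, 2024.
\bibitem[Hu et~al.(2024a)]{hu2024a} J.~Hu, V.~Doshi and D.~Y. Eun. Accelerating distributed stochastic optimization via self-repellent random walks. \emph{ICLR}, 2024. arXiv:2401.09665.
\bibitem[Hu et~al.(2024b)]{hu2024b} J.~Hu, V.~Doshi and D.~Y. Eun. Central limit theorem for two-timescale stochastic approximation with Markovian noise: theory and applications. \emph{AISTATS}, 2024. arXiv:2401.09339.
\bibitem[Konda and Tsitsiklis(2004)]{konda2004} V.~R. Konda and J.~N. Tsitsiklis. Convergence rate of linear two-time-scale stochastic approximation. \emph{Ann. Appl. Probab.}, 14, 2004.
\bibitem[Kushner and Clark(1978)]{kushner1978} H.~J. Kushner and D.~S. Clark. \emph{Stochastic Approximation Methods for Constrained and Unconstrained Systems}. Springer, 1978.
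\bibitem[Kushner and Yin(2003)]{kushner2003} H.~J. Kushner and G.~Yin. \emph{Stochastic Approximation and Recursive Algorithms and Applications}. Springer, 2003.
\bibitem[Mokkadem and Pelletier(2006)]{mokkadem2006} A.~Mokkadem and M.~Pelletier. Convergence rate and averaging of nonlinear two-time-scale stochastic approximation algorithms. \emph{Ann. Appl. Probab.}, 16, 2006.
\bibitem[Pelletier(1998)]{pelletier1998} M.~Pelletier. On the almost sure asymptotic behaviour of stochastic algorithms. \emph{Stochastic Process. Appl.}, 78, 1998.
\bibitem[Wang and Zhang(2026)]{wang2026} S.~Wang and Z.~Zhang. Central limit theorem for two-time-scale approximate distributionally robust RL. arXiv:2605.08417, 2026.
\bibitem[Yaji and Bhatnagar(2020)]{yaji2020} V.~G. Yaji and S.~Bhatnagar. Stochastic recursive inclusions in two timescales with nonadditive iterate-dependent Markov noise. \emph{Math. Oper. Res.}, 45, 2020.
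\end{thebibliography}

\appendix

\section{Discussion on Assumption (A1)}\label{app:A1}

This appendix is not used in the proofs.

\textbf{Differentiability at the root is an alternative to (A1).} Suppose each $H(\cdot,i)$ is continuous, and differentiable at $\theta^*$, as (A3$'$) of \citet{hu2024a} requires. Then Theorem~\ref{thm:main} still holds. The proof of Lemma~\ref{lem:as} needs only local boundedness of $H$. In Section~\ref{app:rec}, replace $\bH(\theta)$ by its first-order Taylor polynomial at $\theta^*$. The error is $o(\|\theta_n-\theta^*\|)$, which the remainder in \eqref{eq:rem} already allows.

\textbf{Continuity alone is not enough.} Take $D=1$, $\alpha=0$, $a=b=1$, $\cN=\{-1,1\}$, $P_{ii}=3/4$ and $X_0=1$. The products $X_kX_{k+1}$ are i.i.d.\ with mean $1/2$. Define
\[
\theta_n=\frac1{n+1}\Bigl(1+\sum_{k<n}c_kX_kX_{k+1}\Bigr),\qquad (k+1)^{-1/4}\le c_k\le2(k+1)^{-1/4}.
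\]
Choose the constants $c_k$ successively so that the values of $\theta_n$, over all $n$ and all paths $(X_1,\dots,X_n)$, are nonzero and pairwise distinct. This is possible because the values of $\theta_{n+1}$ are distinct nonconstant affine functions of $c_n$, so each step excludes finitely many choices.

These values accumulate only at $0$, and each determines $n$ and $X_n$. Setting $\phi(\theta_n)=c_nX_n$ and $\phi(0)=0$ therefore defines a continuous function on a compact set. Extend it to a bounded continuous function on $\R$, and put $H(\theta,i)=-\theta+i\phi(\theta)$. Then $\theta_n$ is the sequence produced by \eqref{eq:alg} from $\theta_0=1$. The function $H$ is continuous with linear growth, $h(\theta)=-\theta$, $\theta_n\to0$, and $x_n\to\mu$ a.s.\ by the ergodic theorem. So (A2)--(A4) hold, and the root is globally attracting. However, $\sqrt n\,\theta_n$ has mean of order $n^{1/4}$ and variance $O(n^{-1/2})$, so it tends to infinity in probability.

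\section{Proof of Lemma~\ref{lem:as} and Proposition~\ref{prop:as}}\label{app:as}

\subsection{Decomposition of the Markovian Noise}

The vectors $\epsilon_{n+1}\triangleq\delta_{X_{n+1}}-K[x_n]^T\delta_{X_n}$ are bounded martingale differences. Let
\[
Z[x]\triangleq\bigl(I-K[x]^T+\pi[x]\one^T\bigr)^{-1}.
\]
The inverse exists: a null vector $v$ satisfies $\one^Tv=0$, hence $K[x]^Tv=v$, hence $v=0$ by irreducibility. The matrices $K[x]$ and $Z[x]$ are smooth in $x$. Multiplying by $Z[x]^{-1}$ verifies that $\delta_j-\pi[x]=Z[x](I-K[x]^T)\delta_j$. Therefore
\[
\delta_{X_{n+1}}-\pi[x_n]=Z[x_n]\epsilon_{n+1}+Z[x_n]K[x_n]^T(\delta_{X_n}-\delta_{X_{n+1}}).
\]
Let $F$ be a locally Lipschitz matrix-valued function of $z=(\theta,x)$. Put $R(z)=F(z)Z[x]K[x]^T$ and $s_n=R(z_n)\delta_{X_n}$. Then
\begin{equation}\label{eq:poisson}
F(z_n)\bigl(\delta_{X_{n+1}}-\pi[x_n]\bigr)=F(z_n)Z[x_n]\epsilon_{n+1}+s_n-s_{n+1}+\bigl(R(z_{n+1})-R(z_n)\bigr)\delta_{X_{n+1}}.
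\end{equation}
If $\{z_n\}$ stays in a compact subset of $\R^D\times\Int$, then $s_n=O(1)$ and the last term is $O(\beta_n+\gamma_n)$, with constants depending only on that set and $F$. By (A4), for $\eta=\beta$ and for $\eta=\gamma$,
\begin{equation}\label{eq:series}
\sum_n\eta_{n+1}F(z_n)\bigl(\delta_{X_{n+1}}-\pi[x_n]\bigr)\quad\text{converges a.s.}
\end{equation}
Indeed, the martingale part converges by Theorem~\ref{thm:mart}(a), the telescoping part by Dirichlet's test, and the last part absolutely.

\subsection{Convergence of $x_n$}

Let $f_i(x)=\log(x_i/\mu_i)$, and let $\Psi(x)=f(x)^Tx$ be the entropy of $x$ relative to $\mu$. We claim that
\begin{equation}\label{eq:entropy}
f(x)^T\pi[x]\le0\qquad\text{for all }x\in\Int .
\end{equation}
Draw a pair $(i,j)$ from the symmetric law $\mu_iP_{ij}$, and put $Y=f_i(x)+f_j(x)$. By \eqref{eq:pi} and symmetry,
\[
2f(x)^T\pi[x]=\frac{\E[Ye^{-\alpha Y}]}{\E[e^{-\alpha Y}]}\le\E Y=2\sum_i\mu_i\log\frac{x_i}{\mu_i}\le0 .
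\]
The first inequality holds because $Y$ and a nonincreasing function of $Y$ have nonpositive covariance. The second is Jensen's inequality.

We have $\nabla\Psi=f+\one$ and $\one^T(x_{n+1}-x_n)=0$. Taylor's formula, (A4) and \eqref{eq:entropy} give
\[
\Psi(x_{n+1})\le(1-\gamma_{n+1})\Psi(x_n)+\zeta_n,\qquad
\zeta_n=\gamma_{n+1}f(x_n)^T\bigl(\delta_{X_{n+1}}-\pi[x_n]\bigr)+O(\gamma_n^2).
\]
By \eqref{eq:series}, the tails $T_n=\sum_{k\ge n}\zeta_k$ exist and tend to $0$ a.s. The sequence $d_n=\Psi(x_n)+T_n$ satisfies $d_{n+1}\le(1-\gamma_{n+1})d_n+\gamma_{n+1}T_n$. Lemma~\ref{lem:chung} gives $\limsup\Psi(x_n)\le0$, and Pinsker's inequality gives $x_n\to\mu$. \qed

\subsection{Convergence of $\theta_n$}

Write
\[
H(\theta_n,X_{n+1})=h(\theta_n)+\bH(\theta_n)^T(\pi[x_n]-\mu)+\bH(\theta_n)^T(\delta_{X_{n+1}}-\pi[x_n]).
\]
The middle term tends to $0$ by Lemma~\ref{lem:as} and (A4), and \eqref{eq:series} applies to the last. By (A4), $\{\theta_n\}$ has a cluster point. By hypothesis, this point lies in the domain of attraction of a root satisfying (A3). That root is asymptotically stable, so its domain of attraction is open and contains a closed ball around the cluster point. Theorem~\ref{thm:kc} applies. \qed

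\section{Proof of Theorem~\ref{thm:main}}\label{app:clt}

\subsection{Localization and Decomposition of the Iteration}\label{app:rec}

Put $z^*=(\theta^*,\mu)$, $e_n=\theta_n-\theta^*$ and $y_n=x_n-\mu$. By Lemma~\ref{lem:as} and Egorov's theorem, there are events $\Omega_0\subset\{\theta_n\to\theta^*\}$, of conditional probability arbitrarily close to $1$, on which $z_n\to z^*$ uniformly. It suffices to prove the theorem under $\Prb(\cdot\mid\Omega_0)$ for each such event, since these laws approach $\Prb(\cdot\mid\theta_n\to\theta^*)$ in total variation. Fix $\Omega_0$, and write
\[
\|Y\|_p\triangleq\bigl(\E[\|Y\|^p1_{\Omega_0}]\bigr)^{1/p}.
\]
All expectations and martingales below refer to the original measure $\Prb$.

Let $\bar z_n=(\bar\theta_n,\bar x_n)$ equal $z_n$ if $\|z_n-z^*\|\le\sup_{\Omega_0}\|z_n-z^*\|$, and $z^*$ otherwise. The threshold is a constant, so $\bar z_n$ is adapted. It equals $z_n$ on $\Omega_0$ and converges to $z^*$ uniformly on the whole sample space. As each $\bar z_n$ takes finitely many values, the sequence stays in a deterministic compact subset of $\R^D\times\Int$. Hence
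\[
\xi_{n+1}\triangleq G(\bar\theta_n)Z[\bar x_n]\epsilon_{n+1}
\]
is a uniformly bounded martingale difference sequence.

Next we linearize the mean field. For $x=\mu+y$, reversibility shows that the right side of \eqref{eq:pi} equals $\mu_i-\alpha y_i-\alpha(P^Ty)_i+O(\|y\|^2)$. Since $\one^Ty=0$, these numbers sum to $1+O(\|y\|^2)$. So, with $\theta=\theta^*+e$,
\begin{align*}
\pi[x]-x&=J_{22}y+O(\|y\|^2),\\
\bH(\theta)^T\pi[x]&=h(\theta)+\bH^T(\pi[x]-\mu)+O(\|e\|\,\|y\|)=J_{11}e+J_{12}y+o(\|e\|)+O(\|y\|^2)
\end{align*}
as $(e,y)\to0$. The deviation of the update \eqref{eq:alg} from this mean field is $G(\theta_n)(\delta_{X_{n+1}}-\pi[x_n])$. Applying \eqref{eq:poisson} with $F=G$, we obtain on $\Omega_0$
\begin{equation}\label{eq:rec}
\begin{bmatrix}(e_{n+1}-e_n)/\beta_{n+1}\\ (y_{n+1}-y_n)/\gamma_{n+1}\end{bmatrix}
=J\begin{bmatrix}e_n\\y_n\end{bmatrix}+\xi_{n+1}+s_n-s_{n+1}+r_n .
\end{equation}
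Here $r_n=(r_n^\theta,r_n^x)$. Since $\beta_n+\gamma_n=o(n^{-1/2})$, we have, uniformly on $\Omega_0$,
\begin{equation}\label{eq:rem}
s_n=O(1),\qquad r_n^x=O(\|y_n\|^2)+o(n^{-1/2}),\qquad r_n^\theta=o(\|e_n\|)+O(\|y_n\|^2)+o(n^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:noise}
For every $\varepsilon>0$ there is an $m$ such that $\E\bigl\|\E[\xi_k\xi_k^T\mid\cF_j]-U\bigr\|\le\varepsilon$ whenever $k-j\ge m$.
\end{lemma}

\begin{proof}
Put $M=G(\theta^*)Z[\mu]$, $p_i=P^T\delta_i$ and $\Gamma(i)=M(D_{p_i}-p_ip_i^T)M^T$. We have $\bar z_n\to z^*$ and $K[x_n]\to P$ a.s. By bounded convergence, for any function $\varphi$ on $\cN$,
\[
\E[\xi_{n+1}\xi_{n+1}^T\mid\cF_n]=\Gamma(X_n)+o(1),\qquad \E[\varphi(X_{n+1})\mid\cF_n]=(P\varphi)(X_n)+o(1)
\]
in $L^1(\Prb)$. For fixed $l$, iteration gives $\E[\xi_{n+l+1}\xi_{n+l+1}^T\mid\cF_n]=(P^l\Gamma)(X_n)+o(1)$ in $L^1(\Prb)$. As $l\to\infty$, $P^l\Gamma$ tends to
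\[
\sum_i\mu_i\Gamma(i)=M(D_\mu-P^TD_\mu P)M^T=\sum_{i<N}(1-\lambda_i^2)Mu_iu_i^TM^T=U,
\]
by \eqref{eq:spec} and $Z[\mu]u_i=u_i/(1-\lambda_i)$ for $i<N$. So there are $l$ and $n_0$ such that the claimed bound holds when $k-j=l+1$ and $j\ge n_0$. By the tower property, $m=n_0+l+1$ works.
\end{proof}

\subsection{Single-Timescale Recursions}

Call $(\eta,A,B)$ a \emph{filter} if $\eta_n=(n+1)^{-c}$ with $c\in(1/2,1]$, the matrix $\tilde A\triangleq A+\frac12\ind{c=1}I$ is Hurwitz, and $B$ has $D+N$ columns and as many rows as $A$. Its \emph{output} $\ell_n$ and \emph{covariance} $V$ are defined by $\ell_0=0$ and
\begin{equation}\label{eq:filter}
\ell_{n+1}=(I+\eta_{n+1}\tilde A)\ell_n+\sqrt{\eta_{n+1}}\,B\xi_{n+1},\qquad
V=\int_0^\infty e^{t\tilde A}BUB^Te^{t\tilde A^T}dt .
\end{equation}
Thus $V$ is the unique solution of $\tilde AV+V\tilde A^T=-BUB^T$.

The next two lemmas are invariant under linear changes of coordinates. Let $Q$ be the positive definite solution of $\tilde A^TQ+Q\tilde A=-I$. After the change $v\mapsto Q^{1/2}v$, the matrix $\tilde A+\tilde A^T$ is negative definite. We may therefore assume that, for some $\kappa>0$,
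\begin{equation}\label{eq:contract}
\|I+\eta_n\tilde A\|\le1-\kappa\eta_n\qquad\text{for all large }n.
\end{equation}

\begin{lemma}[Linear CLT]\label{lem:linear}
The output of a filter is bounded in $L^2(\Prb)$ and converges in distribution to $N(0,V)$ under $\Prb(\cdot\mid\Omega_0)$. The outputs of two filters with different exponents $c$ converge jointly, and their limits are independent.
\end{lemma}

\begin{proof}
Write $\ell_n=\sum_{k=1}^nW_{n,k}\xi_k$, where $W_{k,k}=\sqrt{\eta_k}B$ and $W_{n+1,k}=(I+\eta_{n+1}\tilde A)W_{n,k}$. We use \eqref{eq:contract} and Lemma~\ref{lem:chung} three times.
\begin{itemize}[leftmargin=1.5em]
\item For $\nu\in\{2,3\}$, the sum $d_n=\sum_k\|W_{n,k}\|^\nu$ satisfies $d_{n+1}\le(1-\kappa\eta_{n+1})d_n+O(\eta_n^{\nu/2})$. Hence $\sum_k\|W_{n,k}\|^2=O(1)$, which gives the $L^2$ bound, and $\max_k\|W_{n,k}\|\to0$.
\item The matrix $S_n=\sum_kW_{n,k}UW_{n,k}^T$ satisfies
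\[
S_{n+1}-V=(I+\eta_{n+1}\tilde A)(S_n-V)(I+\eta_{n+1}\tilde A)^T+\eta_{n+1}^2\tilde AV\tilde A^T.
\]
Hence $S_n\to V$.
\item If a second filter has steps $\eta'_n=o(\eta_n)$ and weights $W'_{n,k}$, then $d_n=\sum_k\|W_{n,k}\|\,\|W'_{n,k}\|$ satisfies $d_{n+1}\le(1-\kappa\eta_{n+1})d_n+O(\sqrt{\eta_n\eta'_n})$. Hence $d_n\to0$.
\end{itemize}
A fixed linear combination of the coordinates of the outputs therefore has the form $\sum_kq_{n,k}^T\xi_k$, with deterministic vectors satisfying
\[
\max_k\|q_{n,k}\|\to0,\qquad\sum_k\|q_{n,k}\|^2=O(1),\qquad\sum_kq_{n,k}^TUq_{n,k}\to\sigma^2,
\]
where $\sigma^2$ is the variance of that combination under the claimed limit.

Put $Y_{n,k}=q_{n,k}^T(\xi_k\xi_k^T-U)q_{n,k}$, so that $|Y_{n,k}|\le C\|q_{n,k}\|^2$ for a constant $C$. Take $\varepsilon$ and $m$ as in Lemma~\ref{lem:noise}. For $k-j\ge m$, conditioning on $\cF_j$ gives $|\E[Y_{n,j}Y_{n,k}]|\le C\varepsilon\|q_{n,j}\|^2\|q_{n,k}\|^2$. Thus
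\[
\E\Bigl(\sum_kY_{n,k}\Bigr)^2\le C\varepsilon\Bigl(\sum_k\|q_{n,k}\|^2\Bigr)^2+2mC^2\max_k\|q_{n,k}\|^2\sum_k\|q_{n,k}\|^2 .
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\sum_k(q_{n,k}^T\xi_k)^2\to\sigma^2$ in $L^2(\Prb)$. Theorem~\ref{thm:mart}(b) and the Cram\'er--Wold device finish the proof.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $(\eta,A,B)$ be a filter with output $\ell_n$, and let $p\in\{1,2\}$. Suppose that $w_n,s'_n,r'_n$ have finite $\|\cdot\|_p$ norms and satisfy, on $\Omega_0$,
\[
\frac{w_{n+1}-w_n}{\eta_{n+1}}=Aw_n+B\xi_{n+1}+s'_n-s'_{n+1}+r'_n,
\]
where $\|s'_n\|_p=o(\eta_n^{-1/2})$ and $\|r'_n\|_p=o(\|w_n\|_p+\eta_n^{1/2})$. Then $\|\eta_n^{-1/2}w_n-\ell_n\|_p\to0$. In particular, $\|w_n\|_p=O(\eta_n^{1/2})$.
\end{lemma}

\begin{proof}
Put $\hat w_n=\eta_n^{-1/2}(w_n+\eta_ns'_n)$, so that $\|\hat w_n-\eta_n^{-1/2}w_n\|_p\to0$. The recursion becomes
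\[
\sqrt{\eta_{n+1}}\,\hat w_{n+1}=\sqrt{\eta_n}\,(I+\eta_{n+1}A)\hat w_n+\eta_{n+1}(B\xi_{n+1}+r'_n)+\bigl[(\eta_{n+1}-\eta_n)I-\eta_n\eta_{n+1}A\bigr]s'_n .
\]
The matrix in square brackets is $O(\eta_n^2)$, and $\sqrt{\eta_n/\eta_{n+1}}=1+\frac12\ind{c=1}\eta_{n+1}+o(\eta_n)$. Dividing by $\sqrt{\eta_{n+1}}$ gives
\[
\bigl\|\hat w_{n+1}-(I+\eta_{n+1}\tilde A)\hat w_n-\sqrt{\eta_{n+1}}\,B\xi_{n+1}\bigr\|_p=o(\eta_n)\bigl(1+\|\hat w_n\|_p\bigr).
\]
Subtract \eqref{eq:filter}, so that the noise cancels, and let $d_n=\|\hat w_n-\ell_n\|_p$. Since $\|\ell_n\|_p=O(1)$, for large $n$ we get
\[
d_{n+1}\le(1-\kappa\eta_{n+1})d_n+o(\eta_n)(1+d_n)\le\bigl(1-\tfrac{\kappa}{2}\eta_{n+1}\bigr)d_n+o(\eta_n).
\]
Lemma~\ref{lem:chung} gives $d_n\to0$.
\end{proof}

\subsection{The Three Cases}

\textbf{The SRRW iterates.} Since $y_n\to0$ uniformly on $\Omega_0$, \eqref{eq:rem} gives $\|r_n^x\|_2=o(\|y_n\|_2+\gamma_n^{1/2})$. So in every case, Lemma~\ref{lem:compare} applies to the second row of \eqref{eq:rec}, with $p=2$ and the filter $(\gamma,J_{22},[0\ \ I])$. By \eqref{eq:J}, the covariance of this filter is $V_x$. We also obtain $\|y_n\|_2^2=O(\gamma_n)=o(n^{-1/2})$. As $n^{-1/2}=O(\beta_n^{1/2})$, \eqref{eq:rem} now yields
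\begin{equation}\label{eq:small}
\|y_n\|_1=O(\gamma_n^{1/2}),\qquad \|r_n\|_1=o\bigl(\|e_n\|_1+\beta_n^{1/2}\bigr).
\end{equation}
Each case is one further application of Lemma~\ref{lem:compare}, with $p=1$.

\textbf{Case (ii): $\beta_n=\gamma_n$.} Apply the lemma to \eqref{eq:rec} itself, with the filter $(\beta,J,I)$. Its covariance is $V^{(2)}$.

\textbf{Case (i): $\beta_n=o(\gamma_n)$.} Let $L=J_{12}J_{22}^{-1}$ and $B=[I\ \ {-L}]$, so that $BJ=[J_{11}\ \ 0]$. Multiplying \eqref{eq:rec} by $B$ gives
\[
\frac{e_{n+1}-e_n}{\beta_{n+1}}=J_{11}e_n+B\xi_{n+1}+s'_n-s'_{n+1}+r'_n,
\]
where
\[
s'_n=Bs_n-\gamma_n^{-1}Ly_n,\qquad r'_n=Br_n-(\gamma_{n+1}^{-1}-\gamma_n^{-1})Ly_n .
\]
By \eqref{eq:small}, $\|s'_n\|_1=O(\gamma_n^{-1/2})=o(\beta_n^{-1/2})$. The second term of $r'_n$ has norm $O(n^{a-1}n^{-a/2})$, which is $o(n^{-1/2})$ because $a<1$. So the lemma applies with the filter $(\beta,J_{11},B)$. By \eqref{eq:J}, $BG(\theta^*)=\bH^T-L=-\bH^TJ_{22}^{-1}$. Hence
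\[
BUB^T=\bH^TJ_{22}^{-1}U_{22}J_{22}^{-T}\bH=U_\theta,
\]
and the covariance of the filter is $V_\theta^{(1)}$.

\textbf{Case (iii): $\gamma_n=o(\beta_n)$.} By \eqref{eq:small}, $\|J_{12}y_n\|_1=o(\beta_n^{1/2})$, so this term can join the remainder in the first row of \eqref{eq:rec}. The lemma applies with the filter $(\beta,J_{11},[I\ \ 0])$. Since $b<1$, its covariance is $V_\theta^{(3)}$.

\medskip
Under $\Prb(\cdot\mid\Omega_0)$, the normalized error thus differs by a term tending to $0$ in probability from the output of one filter in case (ii), and from the outputs of two filters with different exponents in cases (i) and (iii). Lemma~\ref{lem:linear} and Slutsky's theorem give (a), (b) and (c). \qed

\section{Background Theory}

The first result is an elementary form of the lemma of \citet{chung1954}.

\begin{lemma}\label{lem:chung}
Let $\kappa>0$, and let $\eta_n>0$ satisfy $\eta_n\to0$ and $\sum_n\eta_n=\infty$. Suppose that real sequences satisfy $d_{n+1}\le(1-\kappa\eta_{n+1})d_n+\eta_{n+1}g_n$ for large $n$. Then $\limsup d_n\le\kappa^{-1}\limsup g_n$.
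\end{lemma}

\begin{proof}
For any $g>\limsup g_n$, eventually $d_{n+1}-g/\kappa\le(1-\kappa\eta_{n+1})(d_n-g/\kappa)$. The factors are eventually positive, and their product tends to $0$.
\end{proof}

\begin{theorem}[\citealp{hall1980}, Theorems 2.17, 3.2 and 3.3]\label{thm:mart}
Fix a filtration $\{\cF_k\}$.

(a) If $\{\Delta_k\}$ are square-integrable martingale differences, then $\sum_k\Delta_k$ converges a.s.\ on the event $\{\sum_k\E[\Delta_k^2\mid\cF_{k-1}]<\infty\}$.

(b) For each $n$, let $\{\Delta_{n,k}\}_{k\le n}$ be martingale differences. Suppose that $\max_k|\Delta_{n,k}|$ is bounded by constants tending to $0$, and that $\sum_k\Delta_{n,k}^2$ converges in probability to a constant $\sigma^2\ge0$. Then $\sum_k\Delta_{n,k}$ converges in distribution to $N(0,\sigma^2)$ under $\Prb(\cdot\mid E)$, for every event $E$ of positive probability.
\end{theorem}

The last result is used only for Proposition~\ref{prop:as}.

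\begin{theorem}[\citealp{kushner1978}, Theorem 2.3.1]\label{thm:kc}
Let $h$ be locally Lipschitz, and let $\beta_n$ be as in (A2). Suppose that a bounded sequence satisfies $\theta_{n+1}=\theta_n+\beta_{n+1}(h(\theta_n)+o(1)+\zeta_n)$, where $\sum_n\beta_{n+1}\zeta_n$ converges. If $\theta^*$ is an asymptotically stable equilibrium of $\dot\theta=h(\theta)$, and $\theta_n$ visits a compact subset of its domain of attraction infinitely often, then $\theta_n\to\theta^*$.
\end{theorem}

\end{document}
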